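\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\om}{\omega}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Multiplicity and gap for positive cocycles]{Multiplicity and exact gap for the top Lyapunov exponent of a positive operator cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
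We study cocycles of bounded operators that preserve a cone in a Banach space. For an arbitrary closed total cone, we give a necessary and sufficient condition for the top Lyapunov exponent to be simple and separated from the rest of the spectrum. Under the finite-diameter hypothesis of Horan's cocycle Perron-Frobenius theorem, we replace his estimate for the gap by an identity. On separable Banach lattices we also describe what happens when the top exponent is not simple: every quasi-compact positive cocycle has a Frobenius normal form, and the multiplicity of the top exponent is the sum of the periods of the irreducible blocks that attain it. No irreducibility, injectivity or independence is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Fix an ergodic invertible measure-preserving map $\sigma$ of a probability space $(\Omega,\mathcal B,\mu)$. We consider cocycles $L^n_\om=L_{\sigma^{n-1}\om}\cdots L_\om$ of bounded operators on a real Banach space $X$, each of which maps a cone $\cC$ into itself. Transfer operators of random maps and solution operators of random parabolic equations are the usual examples. There are three basic questions about the top Lyapunov exponent $\lambda_1$. When is it simple? If it is simple, how far below it is the next exponent $\lambda_2$? If it is not, what determines its multiplicity?

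For one non-negative matrix, the first and third questions were settled by Perron and Frobenius. The matrix is block triangular with irreducible diagonal blocks, and the number of eigenvalues of maximal modulus is the sum of the periods of the blocks that attain the spectral radius. Extensions to one operator on an ordered Banach space are due to Krein and Rutman \cite{KR}, Niiro and Sawashima \cite{NS}, and Jang-Lewis and Victory \cite{JV}, among others.

For cocycles, the standard tool is Birkhoff's contraction of the Hilbert metric \cite{Bir}. In 1994, Arnold, Gundlach and Demetrius \cite{AGD} applied it to positive random matrices. In 2013, Mierczy\'nski and Shen \cite{MS} obtained exponential separation in Banach spaces under focusing assumptions, and entire positive orbits for compact injective cocycles. Lian and Wang \cite{LW} characterized dominated splittings by the existence of some contracting family of cones; here, in contrast, the cone is given. Our starting point is the main theorem of Horan \cite[Theorem A]{Hor}. Let $\Delta_n(\om)$ be the Hilbert diameter of $L^n_\om\cC\setminus\{0\}$. Horan assumes that $\cC$ is normal and generating, that no non-zero positive vector is annihilated, and that $\Delta_{k_P}\le D_P<\infty$ on a set $G_P$ of positive measure. For $\lambda_1>-\infty$, he proves that the top Oseledets space is spanned by a positive vector and that
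\begin{equation}\label{eq:horan}
\lambda_2-\lambda_1\le \frac{\mu(G_P)}{k_P}\log\tanh\frac{D_P}{4}.
\end{equation}
His application to paired tent maps was later sharpened by Gonz\'alez-Tokman and Quas \cite{GTQ21}; our concern is the general theorem.

The finite-diameter hypothesis is far from necessary. It already fails for Gaussian kernels on $L^2(\R)$ with the usual cone. Our first result gives the exact condition. Call a two-sided orbit of non-zero positive vectors \emph{dominant} if it contracts at rate $\lambda_1$ in backward time, and define dominant dual orbits of positive functionals similarly (Definition \ref{def:dominant}). Throughout, $\lambda_1>-\infty$.

\begin{thmA}
Let $L$ preserve a closed total cone. Then $\lambda_1$ is simple and separated from the rest of the spectrum, with a positive equivariant vector and functional, if and only if $L$ is quasi-compact and no dominant orbit is annihilated by a dominant dual orbit.
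\end{thmA}

In particular, quasi-compact positivity improving cocycles always have a gap (Corollary \ref{cor:jentzsch}). The second result turns \eqref{eq:horan} into an equality.

\begin{thmB}
Let $L$ preserve a normal generating cone, and suppose that $\Delta_k<\infty$ with positive probability for some $k$. Then the conditions of Theorem A hold, and almost surely
\[
\lambda_2-\lambda_1=\lim_{n\to\infty}\frac1n\log\Delta_n(\om)=\inf_{n\ge1}\frac1n\int\log\tanh\frac{\Delta_n}{4}\,d\mu .
\]
\end{thmB}

The term $n=k_P$ of the infimum is already at most the right side of \eqref{eq:horan}. For sequentially primitive non-negative matrices satisfying further conditions, this link between the gap and Birkhoff's coefficient is due to Gerencs\'er and Gerencs\'er \cite{GG}, who build on Atar and Zeitouni \cite{AZ}.

The third result is the Frobenius half of the theory, and it covers every multiplicity.

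\begin{thmC}
Let $L$ be a quasi-compact positive cocycle on a separable Banach lattice. There is a finite chain of equivariant ideals such that each successive quotient either has top exponent less than $\lambda_1$ or is irreducible. On an irreducible quotient with top exponent $\lambda_1$ and period $p$, the top Oseledets space is spanned by $p$ disjoint positive vectors, whose rays the cocycle permutes. The multiplicity of $\lambda_1$ is the sum of these periods.
\end{thmC}

Related periodic structure was found by Protasov and Voynov \cite{PV} for semigroups of non-negative matrices, and by Ekblad and Schenker \cite{ES} for irreducible ergodic sequences of quantum channels. Unlike a single matrix, an irreducible cocycle may have no equivariant positive ray at all (Example \ref{eg:noray}), so the classical proofs, which start from a positive eigenvector, do not carry over. We use the cone of all dominant orbits instead.

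We note the limits of these results. Theorem A gives no numerical bound on the gap when all the diameters are infinite. Unlike Horan's proof, ours uses the Multiplicative Ergodic Theorem. Theorem C does not extend to general cones (Example \ref{eg:lorentz}).

Sections \ref{sec:pf}, \ref{sec:gap} and \ref{sec:frob} contain the precise statements and proofs of Theorems A, B and C, respectively. Section \ref{sec:eg} contains examples.

\section{Cocycle Perron-Frobenius Theorem}\label{sec:pf}

\subsection{Preliminaries on Cones and Measurability}

A \emph{cone} is a closed convex set $\cC\subset X$, invariant under multiplication by non-negative scalars, with $\cC\cap(-\cC)=\{0\}$. We write $x\le y$ when $y-x\in\cC$. The cone is \emph{total} if $\cC-\cC$ is dense, \emph{generating} if $\cC-\cC=X$, and \emph{normal} if there is $D$ such that $-y\le x\le y$ implies $\norm x\le D\norm y$. The nice cones of \cite{Hor} are the normal generating cones, with the origin removed. Let $\cC^*$ be the set of $f\in X^*$ that are non-negative on $\cC$. By the Hahn-Banach theorem,
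\begin{equation}\label{eq:HB}
\dist(x,\cC)=\max\{-f(x): f\in\cC^*,\ \norm f\le1\}.
\end{equation}
A vector $x\in\cC$ is \emph{quasi-interior} if $f(x)>0$ for all $f\in\cC^*\setminus\{0\}$. A functional is \emph{strictly positive} if it is positive on $\cC\setminus\{0\}$.

We take $(\Omega,\mathcal B,\mu)$ to be a complete Lebesgue space, and discard invariant null sets without comment. As in \cite{Hor}, a \emph{cocycle} has $\log^+\norm{L_\om}$ integrable and satisfies one of two measurability assumptions:
\begin{enumerate}
\item[(S)] $X$ is separable and $\om\mapsto L_\om x$ is measurable for every $x$;
\item[(U)] $\Omega$ is a Borel subset of a Polish space, $\sigma$ is a homeomorphism, and $\om\mapsto L_\om$ is $\mu$-continuous, that is, norm continuous on each of countably many Borel sets whose union has full measure.
\end{enumerate}
We always assume that $\lambda_1=\lim\frac1n\log\norm{L^n_\om}>-\infty$. Put $\kappa=\lim\frac1n\log\norm{L^n_\om}_{\rm ic}$, where $\norm T_{\rm ic}$ is the infimum of the $r$ such that finitely many balls of radius $r$ cover the image of the unit ball. The cocycle is \emph{quasi-compact} if $\kappa<\lambda_1$, and \emph{positive} if $L_\om\cC\subset\cC$.

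We need the following part of the Multiplicative Ergodic Theorem. See \cite{GTQ14} and \cite[Theorem 3]{Lee} for case (S), and \cite{FLQ} for case (U).

\begin{thm}\label{thm:met}
If $L$ is quasi-compact, there are $d\ge1$, $\lambda'<\lambda_1$ and projections $\pi_\om$ of rank $d$ with $L_\om\pi_\om=\pi_{\sigma\om}L_\om$ such that
\begin{align*}
\lim\tfrac1n\log\norm{L^n_\om x}&=\lambda_1&&\text{for } x\in E_\om\setminus\{0\},\text{ where }E_\om=\pi_\om X,\\
\limsup\tfrac1n\log\norm{L^n_\om x}&\le\lambda'&&\text{for } x\in\ker\pi_\om.
\end{align*}
The spaces $E_\om$ have a measurable basis, and $\pi_\om$ is strongly measurable in case (S) and $\mu$-continuous in case (U).
\end{thm}

We call $d$ the \emph{multiplicity} of $\lambda_1$ and $E_\om$ the \emph{top space}.

A family of non-empty closed subsets of a separable Banach space is \emph{measurable} if the distance from each point to it is measurable in $\om$. Since $\mu$ is complete, this is equivalent to measurability of the graph, and to the existence of countably many measurable sections that are dense in each fibre \cite[Theorem III.30]{CV}. In particular, common zero sets of countably many functions that are measurable in $\om$ and continuous in the space variable form measurable families.

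\subsection{Statement of the Main Theorem}

\begin{defn}
A positive cocycle \emph{has a gap} if there are unit vectors $v_\om\in\cC$, functionals $\eta_\om\in\cC^*$ and numbers $\phi_\om>0$ with
\[
\eta_\om(v_\om)=1,\qquad L_\om v_\om=\phi_\om v_{\sigma\om},\qquad \eta_{\sigma\om}\circ L_\om=\phi_\om\eta_\om,
\]
such that $\lambda_2:=\lim\frac1n\log\norm{L^n_\om|_{\ker\eta_\om}}<\lambda_1$. We require $v$ and $\eta$ to be measurable and weak-$*$ measurable in case (S), and $\mu$-continuous in case (U). The limit exists by Kingman's theorem.
\end{defn}

\begin{defn}\label{def:dominant}
A \emph{dominant orbit} over $\om$ is a sequence $(x_n)_{n\in\Z}$ in $\cC\setminus\{0\}$ with
\[
x_{n+1}=L_{\sigma^n\om}x_n,\qquad \limsup_{n\to\infty}\tfrac1n\log\norm{x_{-n}}\le-\lambda_1 .
\]
A \emph{dominant dual orbit} over $\om$ is a sequence $(f_n)_{n\in\Z}$ in $\cC^*\setminus\{0\}$ with
\[
f_n=f_{n+1}\circ L_{\sigma^n\om},\qquad \limsup_{n\to\infty}\tfrac1n\log\norm{f_n}\le-\lambda_1 .
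\]
The number $f_n(x_n)\ge0$ does not depend on $n$. When it is zero, the two sequences form an \emph{orthogonal pair}.
\end{defn}

\begin{thm}\label{thm:main}
Let $L$ be a positive cocycle for a total cone.
\begin{enumerate}
\item If $L$ is quasi-compact, then there are a dominant orbit and a dominant dual orbit over almost every $\om$. If moreover $d\ge2$, there is an orthogonal pair over almost every $\om$.
\item $L$ has a gap if and only if it is quasi-compact and, for $\om$ in a set of positive measure, there is no orthogonal pair over $\om$.
\end{enumerate}
\end{thm}

The condition on pairs can often be checked from positivity alone, as in the following cocycle version of Jentzsch's theorem.

\begin{cor}\label{cor:jentzsch}
Let $L$ be a quasi-compact positive cocycle for a total cone. Suppose that for almost every $\om$ and every $x\in\cC\setminus\{0\}$, some $L^n_\om x$ is quasi-interior. Then $L$ has a gap, and $\eta_\om$ is strictly positive.
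\end{cor}

\begin{proof}
Given a dominant orbit and dual orbit, choose $n$ with $x_n$ quasi-interior; then $f_n(x_n)>0$. So there is a gap. For $x\in\cC\setminus\{0\}$, the number $\eta_\om(x)$ is a positive multiple of $\eta_{\sigma^n\om}(L^n_\om x)$, which is positive for some $n$.
\end{proof}

\subsection{Reduction to the Top Space}

In Section \ref{sec:frob} we will apply the main argument to quotients that depend on $\om$, so we isolate what it uses. For a cocycle of invertible matrices, $A^n_\om$ is defined as usual for all $n\in\Z$. We use the Euclidean norm $|\cdot|$ on $\R^d$.

\begin{defn}\label{def:split}
A \emph{split cocycle} of rank $d\ge1$ consists of Banach spaces $Y_\om$ with total cones $\cC_\om$, positive operators $L_\om:Y_\om\to Y_{\sigma\om}$, bounded operators $S_\om:\R^d\to Y_\om$ and $R_\om:Y_\om\to\R^d$, and a measurable map $A:\Omega\to GL_d(\R)$, such that:
\begin{enumerate}
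\item[(a)] $\norm{S_\om}\le1$, $R_\om S_\om=\id$, $L_\om S_\om=S_{\sigma\om}A_\om$ and $R_{\sigma\om}L_\om=A_\om R_\om$;
\item[(b)] $\frac1n\log\norm{(A^n_\om)^{\pm1}}\to0$ as $|n|\to\infty$;
\item[(c)] for some $\gamma>0$ and some measurable $c:\Omega\to(0,\infty)$,
\[
\norm{L^n_\om-S_{\sigma^n\om}A^n_\om R_\om}\le c(\om)e^{-\gamma n}\qquad(n\ge0);
\]
\item[(d)] for all $y,g\in\R^d$, the following are measurable in $\om$:
\[
\dist(S_\om y,\cC_\om),\qquad \sup\{\ip g{R_\om x}:x\in\cC_\om,\ \norm x\le1\}.
\]
\end{enumerate}
\end{defn}

For a split cocycle, define
\begin{align*}
U_\om&=\overline{\{R_\om x:x\in\cC_\om,\ \norm x\le1\}},&
V_\om&=\{S_\om^*f:f\in\cC_\om^*,\ \norm f\le1\}.
\end{align*}
These are compact convex subsets of $\R^d$. By (d) and \eqref{eq:HB} their support functions are measurable, so they are measurable families. The set $U_\om$ spans $\R^d$ because $\cC_\om$ is total, and $V_\om$ spans $\R^d$ because $\cC_\om\cap(-\cC_\om)=\{0\}$. Since $L^n_\om$ is positive, (c) gives
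\begin{equation}\label{eq:almostpos}
\ip g{A^n_\om y}\ge-c(\om)e^{-\gamma n}\qquad(y\in U_\om,\ g\in V_{\sigma^n\om},\ n\ge0).
\end{equation}
Next, define the measurable families
\begin{align*}
K_\om&=\{y:\ip g{A^n_\om y}\ge0\text{ for all }n\in\Z,\ g\in V_{\sigma^n\om}\},\\
K'_\om&=\{g:\ip g{(A^n_\om)^{-1}y}\ge0\text{ for all }n\in\Z,\ y\in U_{\sigma^n\om}\}.
\end{align*}
They are cones, and $A_\om K_\om=K_{\sigma\om}$, $A_\om^TK'_{\sigma\om}=K'_\om$. To $y,g\in\R^d$ we associate the orbit and dual orbit
\begin{equation}\label{eq:orbits}
x_n=S_{\sigma^n\om}A^n_\om y,\qquad f_n(x)=\ip g{(A^n_\om)^{-1}R_{\sigma^n\om}x},
\end{equation}
for which $f_n(x_n)=\ip gy$. Then $y\in K_\om$ exactly when all $x_n$ are positive, and $g\in K'_\om$ exactly when all $f_n$ are positive.

Finally, let $G_M$ be the set of $\om$ such that $c(\om)\le M$, both $U_\om$ and $V_\om$ lie in the ball of radius $M$, and
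\begin{gather}
\norm{(A^n_\om)^{-1}}\le Me^{\gamma n/2}\quad\text{for all }n\ge0,\label{eq:G1}\\
\max_{y\in U_\om}|By|\ge\frac{\norm B}M,\quad \max_{g\in V_\om}|B^Tg|\ge\frac{\norm B}M\quad\text{for all $d\times d$ matrices }B.\label{eq:G2}
\end{gather}
Because $U_\om$ and $V_\om$ span $\R^d$, we have $\mu(G_M)\to1$ as $M\to\infty$.

\begin{lem}\label{lem:split}
Let $L$ be a quasi-compact positive cocycle for a total cone, multiplied by a constant so that $\lambda_1=0$. Then $L$ is split, with $S_\om R_\om=\pi_\om$. Its dominant orbits and dominant dual orbits are exactly the sequences \eqref{eq:orbits} with $y\in K_\om\setminus\{0\}$ and $g\in K'_\om\setminus\{0\}$.
\end{lem}

\begin{proof}
Start from a measurable basis of $E_\om$. The John ellipsoid of a norm on $\R^d$ depends continuously on the norm, so we can choose measurable isomorphisms $S_\om:\R^d\to E_\om$ with $d^{-1/2}|y|\le\norm{S_\om y}\le|y|$. Put $R_\om=S_\om^{-1}\pi_\om$ and $A_\om=R_{\sigma\om}L_\om S_\om$. Then (a) holds and $\log^+\norm A$ is integrable.

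Every non-zero vector has exponent $0$ for $A$. Hence $A_\om$ is invertible, and Oseledets' theorem gives $\int\log|\det A|\,d\mu=0$. Since $\norm{A^{-1}}\le\norm A^{d-1}/|\det A|$, the function $\log^+\norm{A^{-1}}$ is integrable, and (b) follows from the two-sided Oseledets theorem. For $0<\gamma<-\lambda'$, the uniform boundedness principle shows that $\sup_ne^{\gamma n}\norm{L^n_\om(\id-\pi_\om)}$ is finite, which gives (c). In (d), the first function is continuous in $S_\om y$. The second is a countable supremum in case (S), and is norm continuous in $R_\om$ in case (U).

Put $h=\log\norm{R_\om}$. From $R_\om=A_\om^{-1}R_{\sigma\om}L_\om$ we see that $(h-h\circ\sigma)^+$ is integrable. So $(h-h\circ\sigma^n)/n$ converges in $[-\infty,\infty)$ by the ergodic theorem, and by recurrence the limit is $0$. Together with (b), this shows that non-zero elements of $K_\om$ and $K'_\om$ give dominant orbits and dual orbits.

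Conversely, let $(x_n)$ be a dominant orbit and fix $j$. Letting $n\to\infty$ along times with $\sigma^{-n}\om\in G_M$, we get
\[
\norm{(\id-\pi_{\sigma^j\om})x_j}\le Me^{-\gamma(n+j)}\norm{x_{-n}}\to0 .
\]
For a dominant dual orbit, likewise $\norm{f_j\circ(\id-\pi_{\sigma^j\om})}\le c(\sigma^j\om)e^{-\gamma(n-j)}\norm{f_n}\to0$. So both have the form \eqref{eq:orbits}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The following proposition is the core of the paper. Without orthogonal pairs, norms are almost multiplicative along returns to a good set. As $A$ has only one exponent, this forces bounded distortion at infinitely many times, and such times allow us to pull the attraction towards $K$ back to time zero. Step 3 is a variant of the recurrence principle for cocycles of mean zero \cite{Atk}.

\begin{prop}\label{prop:core}
For a split cocycle, $K_\om\ne\{0\}$ and $K'_\om\ne\{0\}$ almost everywhere. If $d\ge2$, then for almost every $\om$ there are non-zero $y\in K_\om$ and $g\in K'_\om$ with $\ip gy=0$.
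\end{prop}

\begin{proof}
Fix $M$ such that $G=G_M$ has positive measure, and write $\hat A^n_\om=A^n_\om/\norm{A^n_\om}$.

\emph{Step 1: limits of normalized products.} Let $n\to\infty$ along times with $\sigma^{-n}\om\in G$, and let $y_n\in U_{\sigma^{-n}\om}$. By \eqref{eq:G1}, $\norm{A^n_{\sigma^{-n}\om}}\ge M^{-1}e^{-\gamma n/2}$. So for fixed $j\in\Z$ and $g\in V_{\sigma^j\om}$, \eqref{eq:almostpos} gives
\[
\ip g{A^j_\om\hat A^n_{\sigma^{-n}\om}y_n}\ge-M^2e^{-\gamma(n+j)}e^{\gamma n/2}\to0 .
\]
Thus every limit point of the bounded sequence $\hat A^n_{\sigma^{-n}\om}y_n$ lies in $K_\om$.

Similarly, let $m\to\infty$ along times with $\sigma^m\om\in G$, and let $g_m\in V_{\sigma^m\om}$. For fixed $j\in\Z$ and $y\in U_{\sigma^j\om}$,
\[
\ip{(\hat A^m_\om)^Tg_m}{(A^j_\om)^{-1}y}\ge-c(\sigma^j\om)e^{-\gamma(m-j)}/\norm{A^m_\om}\to0 .
\]
Thus every limit point of the bounded sequence $(\hat A^m_\om)^Tg_m$ lies in $K'_\om$. By \eqref{eq:G2}, we can choose $y_n$ and $g_m$ so that the terms of both sequences have norm at least $1/M$. This proves the first assertion.

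\emph{Step 2: almost multiplicativity.} The set of $\om$ with no pair $(y,g)$ as in the statement is measurable and invariant. Suppose that it has positive measure, hence full measure. We will show that $d=1$.

With $y_n$ and $g_m$ chosen as at the end of Step 1,
\[
|\ip{(\hat A^m_\om)^Tg_m}{\hat A^n_{\sigma^{-n}\om}y_n}|\le M^2\norm{\hat A^m_\om\hat A^n_{\sigma^{-n}\om}} .
\]
If the right side tended to $0$ along a sequence with $m,n\to\infty$, limit points would give such a pair. So its lower limit is positive for almost every $\om$. Also put
\[
\epsilon_n(\om)=\max_{y\in U_{\sigma^{-n}\om}}\dist(\hat A^n_{\sigma^{-n}\om}y,K_\om)
\]
if $\sigma^{-n}\om\in G$, and $\epsilon_n(\om)=0$ otherwise. By Step 1, $\epsilon_n\to0$ almost everywhere.

By Egorov's theorem, there are a set $H\subset G$ of positive measure, with $\mu(G\setminus H)$ as small as we like, and constants $N\ge1$ and $\delta\in(0,1)$, such that $\epsilon_n\to0$ uniformly on $H$ and
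\begin{equation}\label{eq:mult}
\norm{\hat A^m_\om\hat A^n_{\sigma^{-n}\om}}\ge\delta\quad\text{whenever }m,n\ge N\text{ and }\om,\ \sigma^m\om,\ \sigma^{-n}\om\in H .
\end{equation}

\emph{Step 3: times of bounded distortion.} Let $T$ be the $N$-th power of the first return map to $H$. It preserves $\mu|_H$. Write $T^k\om=\sigma^{\tau_k(\om)}\om$. Then $\tau_k\ge N$ for $k\ge1$, and $\tau_k/k$ has a finite limit. Put
\[
a_k(\om)=-\log|\det\hat A^{\tau_k(\om)}_\om|\ge0 .
\]
By (b), $a_k/k\to0$. By \eqref{eq:mult}, applied at $T^k\om$,
\[
a_{k+l}\ge a_k+a_l\circ T^k-b,\qquad b=d\log(1/\delta).
\]
Iterating gives $\frac1j\sum_{i<j}a_k\circ T^{ik}\le b+a_{jk}/j$, and the right side tends to $b$ as $j\to\infty$. The ergodic theorem for $T^k$, applied to truncations of $a_k$, now yields $\int_Ha_k\,d\mu\le b\,\mu(H)$ for every $k$. By Fatou's lemma, $\liminf a_k<\infty$ almost everywhere on $H$.

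\emph{Step 4: pulling back.} The singular values of $\hat A^{\tau_k}_\om$ are at most $1$, so its inverse has norm at most $e^{a_k}$. Moreover, it maps $K_\om$ onto $K_{T^k\om}$. For $\om\in H$ and $y\in U_\om$ we therefore have
\[
\dist(y,K_\om)\le e^{a_k(\om)}\epsilon_{\tau_k(\om)}(T^k\om).
\]
The right side has lower limit $0$, since $T^k\om\in H$. Hence $U_\om\subset K_\om$ for almost every $\om\in H$. As $\mu(H)$ can be taken arbitrarily close to $1$, this holds almost everywhere.

It follows that $(A^n_\om)^{-1}U_{\sigma^n\om}\subset K_\om$ for all $n\in\Z$. So every $g$ that is non-negative on $K_\om$ belongs to $K'_\om$. If $d\ge2$, the unit sphere is connected, and the non-zero cone $K_\om$ has a non-zero boundary point $y$. A supporting functional $g\ne0$ at $y$ lies in $K'_\om$ and has $\ip gy=0$, contrary to our supposition. So $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
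We may assume that $\lambda_1=0$. Part (1) follows from Lemma \ref{lem:split} and Proposition \ref{prop:core}.

If the conditions in (2) hold, then $d=1$ by (1), so $K_\om$ and $K'_\om$ are rays in $\R$. Choose $y\in K_\om$ and $g\in K'_\om$ with $\norm{S_\om y}=1$ and $|gy|=1$, and put $v_\om=S_\om y$ and $\eta_\om=gR_\om$. Both are positive, so $\eta_\om(v_\om)=gy=1$. Equivariance, measurability and $\lambda_2<\lambda_1$ follow from Theorem \ref{thm:met} and Definition \ref{def:split}.

Conversely, suppose that $L$ has a gap. Then $L^n_\om$ differs from the rank-one operator $\eta_\om(\cdot)L^n_\om v_\om$ by at most $(1+\norm{\eta_\om})\norm{L^n_\om|_{\ker\eta_\om}}$, so $\kappa\le\lambda_2<\lambda_1$. Also $E_\om\cap\ker\eta_\om=\{0\}$, so $d=1$. By Lemma \ref{lem:split}, the pairing of a dominant orbit with a dominant dual orbit is a product of two non-zero real numbers.
\end{proof}

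\section{An Exact Formula for the Gap}\label{sec:gap}

\subsection{The Hilbert Metric}

In this section $\cC$ is normal, with constant $D$, and generating. By And\^o's lemma \cite{And}, there is $D'$ such that every $x$ can be written as $x^+-x^-$ with $x^\pm\in\cC$ and $\norm{x^\pm}\le D'\norm x$.

For $x,y\in\cC\setminus\{0\}$, let $\theta(x,y)$ be the infimum of $\log(\beta/\alpha)$ over $\alpha,\beta>0$ with $\alpha x\le y\le\beta x$, or $\infty$ if there are none. For a positive operator $T$, let $\Delta(T)$ be the $\theta$-diameter of $T\cC\setminus\{0\}$. The Birkhoff-Hopf theorem \cite{Bir,EN} says that $\tanh(\Delta(T)/4)$ is the best Lipschitz constant of $T$ for $\theta$. In particular, it is submultiplicative in $T$.

We have $\Delta(T)\le t$ exactly when $f(Tx)g(Ty)\le e^tf(Ty)g(Tx)$ for all $x,y\in\cC$ and $f,g\in\cC^*$. This condition is closed in the strong operator topology, so $\Delta_n(\om)=\Delta(L^n_\om)$ is measurable.

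\subsection{Statement and Proof of the Formula}

\begin{thm}\label{thm:gap}
Let $L$ be a positive cocycle for a normal generating cone, and suppose that $\mu(\Delta_k<\infty)>0$ for some $k\ge1$. Then $L$ has a gap, and almost surely
\[
\lambda_2-\lambda_1=\lim_{n\to\infty}\frac1n\log\Delta_n(\om)=\chi,\qquad\text{where }\chi:=\inf_{n\ge1}\frac1n\int\log\tanh\frac{\Delta_n}4\,d\mu\in[-\infty,0).
\]
If $L$ annihilates no non-zero positive vector, then $\eta_\om$ is strictly positive.
\end{thm}

\begin{proof}
By Kingman's theorem, $\frac1n\log\tanh(\Delta_n/4)\to\chi$, and $\chi<0$ by hypothesis. Hence $\Delta_n\to0$ and $\frac1n\log\Delta_n\to\chi$.

\emph{Existence of the gap.} Suppose that $\Delta_n(\om)<\infty$. Take $u\in L^n_\om\cC\setminus\{0\}$ and $f\in\cC^*$ with $f(u)=1$. If $\alpha u\le w\le\beta u$, then $\alpha\le f(w)\le\beta$. Therefore
\begin{equation}\label{eq:sandwich}
e^{-\Delta_n}f(w)u\le w\le e^{\Delta_n}f(w)u\qquad(w\in L^n_\om\cC),
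\end{equation}
and so $\pm(w-f(w)u)\le(e^{\Delta_n}-1)w$. Normality and And\^o's lemma give
\begin{equation}\label{eq:rankone}
\norm{L^n_\om-f(L^n_\om\,\cdot\,)u}\le2DD'(e^{\Delta_n}-1)\norm{L^n_\om}.
\end{equation}
Thus $\kappa\le\lambda_1+\chi<\lambda_1$.

If $(x_n)$, $(f_n)$ were an orthogonal pair, then \eqref{eq:sandwich} with $u=x_n$ would show that $f_n$ vanishes on $L^n_\om\cC$. This would force $f_0=0$. So $L$ has a gap, by Theorem \ref{thm:main}. Taking $u=v_{\sigma^n\om}$ and $f=\eta_{\sigma^n\om}$ in \eqref{eq:rankone} gives $\lambda_2\le\lambda_1+\chi$.

\emph{The reverse inequality.} The cocycle $P_\om=L_\om/\phi_\om$ preserves $v$ and $\eta$. By \eqref{eq:sandwich}, whenever $\Delta_n(\om)<\infty$,
\begin{equation}\label{eq:order}
0\le P^n_\om x\le e^{\Delta_n(\om)}\eta_\om(x)v_{\sigma^n\om}\qquad(x\in\cC).
\end{equation}
In particular, a positive vector with $\eta_\om(x)=0$ is annihilated by $P^n_\om$, which proves the last assertion of the theorem.

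Choose $M$ so that $G=\{\om:\Delta_k(\om)\le M,\ \norm{\eta_\om}\le M\}$ has positive measure, and fix $\om\in G$. Let $r_n$ be the norm of $P^n_{\sigma^k\om}$ on $\ker\eta_{\sigma^k\om}$, so that $\frac1n\log r_n\to\lambda_2-\lambda_1$. Let $x\in\cC$ have $\eta_\om(x)=1$. Then $\norm{P^k_\om x}\le De^M$ by \eqref{eq:order}, and $P^k_\om x-v_{\sigma^k\om}\in\ker\eta_{\sigma^k\om}$. Hence
\[
z=P^{k+n}_\om x-v_{\sigma^{k+n}\om}\quad\text{satisfies}\quad\norm z\le(De^M+1)r_n .
\]
Suppose that $\sigma^{k+n}\om\in G$. Apply \eqref{eq:order} at this point, for $k$ steps, to the vectors $z^\pm$ from And\^o's lemma. With $t_n=MD'e^M(De^M+1)r_n$, we obtain
\[
(1-t_n)v_{\sigma^{2k+n}\om}\le P^{2k+n}_\om x\le(1+t_n)v_{\sigma^{2k+n}\om}.
\]
This is uniform in $x$, and positive vectors with $\eta_\om(x)=0$ are annihilated by $P^k_\om$. So for infinitely many $n$,
\[
\Delta_{2k+n}(\om)\le2\log\frac{1+t_n}{1-t_n}\le8t_n .
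\]
It follows that $\chi\le\lambda_2-\lambda_1$.
\end{proof}

\section{A Frobenius Normal Form for Cocycles}\label{sec:frob}

\subsection{Setting and Statement}

In this section $X$ is a separable Banach lattice, $\cC=X_+$, and $L$ is a quasi-compact positive cocycle satisfying (S). See \cite{Sch} for the basic facts about Banach lattices.

A \emph{random ideal} is a measurable family $I_\om$ of closed lattice ideals, considered up to null sets. It is \emph{equivariant} if $L_\om I_\om\subset I_{\sigma\om}$. For equivariant ideals $I\subset J$, the cocycle $L$ induces a positive cocycle on the Banach lattices $Y_\om=J_\om/I_\om$. We call $Y=J/I$ a \emph{block}, and identify its random ideals with the random ideals between $I$ and $J$. Its \emph{top exponent} is $\limsup\frac1n\log\norm{L^n_\om}$, computed on $Y_\om$.

\begin{defn}
A block $Y$ is \emph{basic} if its top exponent is $\lambda_1$. It is \emph{irreducible} if its only equivariant ideals are $0$ and $Y$. The \emph{period} of a basic irreducible block is the largest $p$ for which there are almost surely non-zero random ideals $Y^1,\dots,Y^p$ of $Y$, with pairwise zero intersections, and measurable permutations $s_\om$ of $\{1,\dots,p\}$ such that $L_\om Y^i_\om\subset Y^{s_\om(i)}_{\sigma\om}$.
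\end{defn}

For one matrix over a one-point base, these are the classical notions.

\begin{thm}\label{thm:frob}
\begin{enumerate}
\item There are equivariant ideals
\[
0=J_0\subset I_1\subset J_1\subset\dots\subset I_m\subset J_m\subset I_{m+1}=X
\]
such that each $J_j/I_j$ is basic and irreducible, and each $I_{j+1}/J_j$ has top exponent less than $\lambda_1$.
\item A basic irreducible block $Y$ has finite period $p$. There are measurable, pairwise disjoint, positive unit vectors $v^1_\om,\dots,v^p_\om\in Y_\om$, positive functionals $\eta^i_\om$ with $\eta^i_\om(v^j_\om)=\delta_{ij}$, numbers $\phi^i_\om>0$ and permutations $s_\om$ such that
\begin{gather*}
L_\om v^i_\om=\phi^i_\om v^{s_\om(i)}_{\sigma\om},\qquad \eta^{s_\om(i)}_{\sigma\om}\circ L_\om=\phi^i_\om\eta^i_\om,\\
\limsup_{n\to\infty}\frac1n\log\Big\lVert L^n_\om-\sum_{i=1}^p\eta^i_\om(\cdot)L^n_\om v^i_\om\Big\rVert<\lambda_1\quad\text{on }Y_\om.
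\end{gather*}
Moreover, $\sum_iv^i_\om$ is quasi-interior, $\sum_i\eta^i_\om$ is strictly positive, and the map $(\om,i)\mapsto(\sigma\om,s_\om(i))$ is ergodic.
\item For any chain as in (1), the multiplicity $d$ of $\lambda_1$ is the sum of the periods of the blocks $J_j/I_j$. In particular, $L$ has a gap if and only if $m=1$ and $J_1/I_1$ has period $1$.
\end{enumerate}
\end{thm}

For the proof we normalize $\lambda_1=0$ and use the notation of Lemma \ref{lem:split}. All the ideals constructed below are measurable: they are closed sums, intersections, ideals generated by measurable vectors, or zero sets of the kind described after Theorem \ref{thm:met}.

\subsection{Blocks and Their Dominant Orbits}

\begin{lem}\label{lem:block}
If $I$ is an equivariant ideal, then $\pi_\om I_\om=E_\om\cap I_\om$, and this space has constant dimension $d(I)$. A block $J/I$ has top exponent at most $-\gamma$ if $d(J)=d(I)$. Otherwise it is basic, and it is a split cocycle of rank $d(J)-d(I)$ whose projection $SR$ is induced by $\pi_\om$. The same holds for ideals defined over an ergodic finite extension of $\sigma$.
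\end{lem}

\begin{proof}
Put $W_\om(I)=R_\om I_\om$. Then $A_\om W_\om(I)\subset W_{\sigma\om}(I)$. By ergodicity the dimension is constant, so equality holds.

Using measurable sections of $I$, choose $M$ and a set $G\subset G_M$ of positive measure on which each $y\in W_\om(I)$ has an $R_\om$-preimage in $I_\om$ of norm at most $M|y|$. Let $y\in W_\om(I)$ and $\sigma^{-n}\om\in G$, and let $x\in I_{\sigma^{-n}\om}$ be such a preimage of $A^{-n}_\om y$. By (c) and \eqref{eq:G1},
\[
\norm{L^n_{\sigma^{-n}\om}x-S_\om y}\le M^3e^{-\gamma n/2}|y| .
\]
Since $I_\om$ is closed, $S_\om y\in I_\om$. This proves the first assertion.

Thus $\pi_\om$ induces a projection of rank $d'=d(J)-d(I)$ on $J_\om/I_\om$, and the estimate (c) passes to the quotient. This settles the case $d'=0$.

If $d'\ge1$, choose measurable isometries $O_\om$ from $\R^{d'}$ onto the orthogonal complement of $W_\om(I)$ in $W_\om(J)$. Put
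\[
\bar S_\om y=S_\om O_\om y+I_\om,\qquad\bar R_\om(x+I_\om)=O_\om^TR_\om x,\qquad\bar A_\om=O_{\sigma\om}^TA_\om O_\om .
\]
Then (a) and (c) hold. The matrix $\bar A^n_\om$ represents the map induced by $A^n_\om$ on $W(J)/W(I)$, so its norm and that of its inverse are bounded by those of $A^n_\om$ and $(A^n_\om)^{-1}$. This gives (b). A positive class of norm less than $1$ has a positive representative of norm less than $1$, so (d) follows by using dense sequences of measurable sections of $I$ and $J$. The block is basic because $\norm{\bar A^n_\om}\le\norm{\bar R_{\sigma^n\om}}\norm{L^n_\om}$, with $L^n_\om$ acting on the block, and $\norm{\bar R_{\sigma^n\om}}$ is bounded along a subsequence.

The argument used only ergodicity and Definition \ref{def:split}, which is preserved on lifting to a finite extension.
\end{proof}

We call $d(J)-d(I)$ the \emph{rank} of $J/I$. When working in a basic block $Y$, we write $\pi_\om$ and $E_\om$ for the induced projection and its range. By \eqref{eq:orbits}, we may regard $K_\om$ as the set of vectors in $E_\om$ whose two-sided orbit in $E$ is positive. Likewise, $K'_\om$ is a cone of positive functionals on $Y_\om$ that vanish on $\ker\pi_\om$.

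\begin{lem}\label{lem:simplicial}
In a basic block, $K_\om$ is generated by linearly independent vectors.
\end{lem}

\begin{proof}
Let $(x_n)$ and $(x'_n)$ be the orbits of two elements of $K_\om$. For $j\in\Z$ and $n\ge-j$, put
\[
w_{j,n}=L^{j+n}_{\sigma^{-n}\om}(x_{-n}\vee x'_{-n}).
\]
Since $L(a\vee b)\ge La\vee Lb$, the vector $w_{j,n}$ increases with $n$, and $x_j\vee x'_j\le w_{j,n}\le x_j+x'_j$. Along times with $\sigma^{-n}\om\in G_M$, \eqref{eq:G1} gives $\norm{x_{-n}\vee x'_{-n}}=O(e^{\gamma n/2})$. So by (c), the distance from $w_{j,n}$ to $E_{\sigma^j\om}$ tends to $0$ along these times.

As $E_{\sigma^j\om}$ is finite-dimensional, a subsequence converges to some $w_j\in E_{\sigma^j\om}$. By monotonicity, the whole sequence converges. Hence $(w_j)$ is a positive orbit in $E$ that lies above $(x_j)$ and $(x'_j)$ at all times. Any orbit $(u_j)$ with this property has $u_j\ge w_{j,n}$ for all $n$, so $u_j\ge w_j$.

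Thus any two elements of $K_\om$ have a supremum for the order defined by $K_\om$. So $K_\om-K_\om$ is a finite-dimensional vector lattice with closed positive cone. By Yudin's theorem \cite[Section II.3]{Sch}, it is order isomorphic to some $\R^r$ with the coordinatewise order.
\end{proof}

\subsection{Proof of Theorem \ref{thm:frob}}

\begin{proof}[Proof of part (1)]
Suppose that $J_{j-1}$ has been constructed and $d(J_{j-1})<d$. We work in the basic block $X/J_{j-1}$. Among its equivariant ideals of positive rank, choose $J$ of least rank, and let $K$, $K'$ be the cones of the block $J$.

The closed ideal generated by $K_\om$ is equivariant, lies in $J$, and has positive rank by Proposition \ref{prop:core}. By minimality it has the same top space as $J$, and hence the same cone $K$. Replace $J$ by this ideal. Now any equivariant ideal of positive rank inside $J$ has the same top space as $J$, so it contains $K$ and equals $J$.

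With $K'$ the dual cone of this new block $J$, put
\[
I_\om=\{x\in J_\om:f(|x|)=0\text{ for all }f\in K'_\om\}.
\]
This is a closed ideal. It is equivariant because $|Lx|\le L|x|$ and $K'_{\sigma\om}\circ L_\om=K'_\om$. Since $K'_\om\ne\{0\}$, we have $I\ne J$, so $I$ has rank $0$. Any equivariant ideal of rank $0$ inside $J$ is contained in $\ker\pi$, hence in $I$. Therefore $J/I$ is basic and irreducible.

Let $I_j$ and $J_j$ be the preimages of $I$ and $J$ in $X$. Then $d(J_{j-1})=d(I_j)<d(J_j)$, so the construction stops at some $m\le d$ with $d(J_m)=d$. The remaining claims follow from Lemma \ref{lem:block}.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $Y$ be basic and irreducible, of rank $p$. We will show that $p$ is also the period.

By Lemma \ref{lem:simplicial}, $K_\om$ has finitely many extreme rays, and their number $r\ge1$ is constant because $L_\om K_\om=K_{\sigma\om}$. Enumerate their unit generators measurably as $v^1_\om,\dots,v^r_\om$, for instance in lexicographic order of coordinates. Then $L_\om v^i_\om=\phi^i_\om v^{s_\om(i)}_{\sigma\om}$ for a permutation $s_\om$ and numbers $\phi^i_\om>0$. Let $Y^i_\om$ be the closed ideal generated by $v^i_\om$.

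The map $(\om,i)\mapsto(\sigma\om,s_\om(i))$ preserves the product of $\mu$ and the uniform measure, and has at most $r$ ergodic components. Over each of them, $(\om,i)\mapsto Y^i_\om$ is an equivariant ideal, with rank $\dim(E_\om\cap Y^i_\om)\ge1$. Let $Z$ be a component on which this rank is least.

We claim that the rank on $Z$ is $1$. Otherwise, apply Proposition \ref{prop:core} to this ideal over $Z$. For almost every $(\om,i)\in Z$, it gives a non-zero $x\in K_\om\cap Y^i_\om$ and a positive functional $f$ on $Y^i_\om$ such that $f(x)=0$ and $f$ does not vanish on $E_\om\cap Y^i_\om$. Write $x=\sum t_jv^j_\om$ with $t_j\ge0$, and pick $j$ with $t_j>0$. Then $v^j_\om\in Y^i_\om$ and $f(v^j_\om)=0$. So $Y^j_\om\subset Y^i_\om\cap\ker f$, and $Y^j_\om$ has smaller rank than $Y^i_\om$. This contradicts the choice of $Z$.

The closed sum of the $Y^i_\om$ with $(\om,i)\in Z$ is a non-zero equivariant ideal over $\Omega$, so it is $Y_\om$. For these $i$ we have $\pi_\om Y^i_\om=\R v^i_\om$, so the corresponding $v^i_\om$ span $E_\om$. As all $r$ vectors are independent, $r=p$ and $Z$ is the whole product space. This proves ergodicity. It also shows that $\sum v^i_\om$ generates a dense ideal, so it is quasi-interior.

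The closed sum of the ideals $Y^i_\om\cap Y^j_\om$ with $i\ne j$ is equivariant. It is annihilated by $\pi_\om$, since $\R v^i_\om\cap\R v^j_\om=\{0\}$. By irreducibility it is zero, so the $v^i_\om$ are pairwise disjoint.

Write $\pi_\om=\sum_i\eta^i_\om(\cdot)v^i_\om$. The equivariance of the $\eta^i$ and the exponential estimate follow from Lemma \ref{lem:block}. The functional $\eta^i_\om$ vanishes on $Y^j_\om$ for $j\ne i$. On the rank-one block $Y^i$, Proposition \ref{prop:core} shows that one of $\pm\eta^i_\om$ is positive, and $\eta^i_\om(v^i_\om)=1$ fixes the sign. Every positive element of $Y_\om$ is a limit of sums of positive elements of the $Y^j_\om$, so $\eta^i_\om$ is positive on $Y_\om$. The set $\{x:\sum_i\eta^i_\om(|x|)=0\}$ is a proper equivariant ideal, hence zero. So $\sum\eta^i_\om$ is strictly positive.

The ideals $Y^i$ show that the period is at least $p$. Conversely, let $\tilde Y^1,\dots,\tilde Y^q$ be any system as in the definition of the period. For each ergodic component of the associated extension of $\sigma$, the closed sum of the corresponding ideals is equivariant and non-zero, so it is $Y$. Hence the rank on each component is positive. The $q$ non-zero spaces $E_\om\cap\tilde Y^i_\om$ lie in disjoint ideals, so they are independent, and $q\le p$.
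\end{proof}

\begin{proof}[Proof of part (3)]
Ranks add along the chain. Non-basic blocks have rank $0$, and we have just shown that the rank of a basic irreducible block is its period. The last claim holds because, by the proof of Theorem \ref{thm:main}, a quasi-compact positive cocycle has a gap exactly when $d=1$.
\end{proof}

We obtain the exact analogue of the classical description of primitive matrices.

\begin{cor}
A positive cocycle on a separable Banach lattice has a gap with $v$ quasi-interior and $\eta$ strictly positive if and only if it is quasi-compact, irreducible and of period $1$.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{thm:frob}(2). Conversely, a gap gives quasi-compactness and $d=1$. A non-zero equivariant ideal has positive rank because $\eta$ is strictly positive. So it contains $v$, and therefore equals $X$. The period is then $d=1$.
\end{proof}

\section{Examples}\label{sec:eg}

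\begin{eg}[A gap with infinite diameter]
On $L^2(\R)$ with its usual cone, let
\[
L_\om h(s)=\int e^{-s^2-(s-t)^2-t^2+\xi_\om(s,t)}h(t)\,dt,
\]
where $\xi$ is jointly measurable and $|\xi|\le1$. These operators are Hilbert-Schmidt, so $\kappa=-\infty$. If $L_0$ is the self-adjoint operator with $\xi=0$, then $e^{-1}L_0\le L_\om\le eL_0$, so $\lambda_1$ is finite. The kernels are strictly positive, so Corollary \ref{cor:jentzsch} gives a gap for every ergodic base.

On the other hand, the kernel of $L_0^n$ is a multiple of $e^{-a_n(s^2+t^2)+b_nst}$ with $b_n>0$. The ratio of $L^n_\om\mathbf 1_{[2,3]}$ to $L^n_\om\mathbf 1_{[0,1]}$ is therefore unbounded, and $\Delta_n\equiv\infty$ for all $n$. Quasi-compactness cannot be dropped from the corollary, as convolution with a Gaussian on $L^2(\R)$ shows.
\end{eg}

\begin{eg}[An irreducible cocycle with no equivariant positive ray]\label{eg:noray}
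This is a version of the standard example of a random matrix product that is not strongly irreducible. Let $\sigma$ shift independent, uniformly distributed pairs $(e_n,t_n)\in\{0,1\}\times\{-1,1\}$, and put
\[
L_\om=\begin{pmatrix}0&1\\1&0\end{pmatrix}^{e_0}\begin{pmatrix}2^{t_0}&0\\0&2^{-t_0}\end{pmatrix}.
\]
The sums $\Sigma_n=\sum_{j=0}^{n-1}(-1)^{e_0+\dots+e_{j-1}}t_j$ form a simple random walk, and $L^n_\om$ has singular values $2^{\pm\Sigma_n}$. So $\lambda_1=0$ and $d=2$. The map $(\om,i)\mapsto(\sigma\om,i+e_0\bmod2)$ is isomorphic to a Bernoulli shift. Hence there is no equivariant choice of coordinate axis, and $L$ is irreducible with period $2$.

An equivariant ray in the open quadrant, with $u(\om)=\log_2(y_1/y_2)$, would satisfy $2|\Sigma_n|\le|u(\om)|+|u(\sigma^n\om)|$. This is impossible, because the laws of the $\Sigma_n$ are not tight. So the finite family of rays in Theorem \ref{thm:frob}(2) cannot be replaced by a single one.
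\end{eg}

\begin{eg}[General cones]\label{eg:lorentz}
For any measurable orthogonal matrices $O_\om$, the cocycle $1\oplus O_\om$ preserves the cone $\{(t,y):t\ge|y|\}$, and every vector lies in its top space. An irrational rotation of $\R^2$, over a one-point base, gives a cocycle with $d=3$ that preserves no non-trivial face of the cone and permutes no finite spanning set of rays. Thus Theorem \ref{thm:frob} needs the lattice structure. Theorem \ref{thm:main} still applies: the orthogonal pairs are the boundary vectors together with their supporting functionals.
\end{eg}

\end{document}
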